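\documentclass[oneside,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mass}{\mathsf{m}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[An elementary proof for volume-surface systems]{An elementary proof of global well-posedness for volume-surface reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morgan and Tang proved that volume-surface reaction-diffusion systems with control of mass and an intermediate sum condition have global classical solutions, which stay bounded when mass is dissipated. We give a short proof of this theorem by testing the equations with two explicit radial functions. The first shows that the surface concentrations cannot accumulate in small balls. The second, a Gaussian centred at a maximum point, bounds the supremum of the solution by a smaller power of itself. No $L^p$-energy, maximal regularity or interpolation inequality is used, and the uniform-in-time bound needs no separate argument. The proof also gives a stronger result: the intermediate sums for the surface concentrations may be quadratic in every dimension.
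\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{Problem setting}
Concentrations $u=(u_1,\dots,u_{m_1})$ in a domain $\Omega\subset\R^n$ and $v=(v_1,\dots,v_{m_2})$ on its boundary $M$ evolve according to
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\pa_t u_i&=d_i\Delta u_i+F_i(u)&&\text{in }\Omega\times(0,T),\quad i=1,\dots,m_1,\\
d_i\pa_\eta u_i&=G_i(u,v)&&\text{on }M\times(0,T),\quad i=1,\dots,m_1,\\
\pa_t v_j&=\delta_j\Delta_M v_j+H_j(u,v)&&\text{on }M\times(0,T),\quad j=1,\dots,m_2,\\
(u,v)&=(u_0,v_0)&&\text{at }t=0.
\end{aligned}
\right.
\end{equation}
Here $\eta$ is the outer unit normal and $\Delta_M$ is the Laplace--Beltrami operator. We allow $n\ge1$ and $m_1,m_2\ge0$, with $m_2=0$ if $n=1$. Write $|u|=\sum_iu_i$ and $|v|=\sum_jv_j$. The standing hypotheses are those of \cite{MT}; all inequalities in them are required for $u\in\R_+^{m_1}$ and $v\in\R_+^{m_2}$.
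\begin{itemize}
\item[(O)] The domain $\Omega$ is bounded and smooth, and lies locally on one side of $M$.
\item[(D)] All $d_i$ and $\delta_j$ are positive.
\item[(F1)] The real-valued functions $F_i,G_i,H_j$ are locally Lipschitz.
\item[(F2)] (Quasi-positivity) $F_i,G_i\ge0$ where $u_i=0$, and $H_j\ge0$ where $v_j=0$.
\item[(F3)] (Mass control) For some $a_i,b_j>0$, $L\in\R$ and $K\ge0$,
\[
\sum_i a_iF_i\le L|u|+K,\qquad \sum_i a_iG_i+\sum_j b_jH_j\le L(|u|+|v|)+K.
\]
\item[(F4)] (Polynomial growth) $F_i,G_i,H_j\le K_1(1+|u|+|v|)^r$ for some $K_1>0$ and $r\ge1$.
\end{itemize}
These hypotheses give a non-negative local solution whose mass stays finite. Control of mass does not exclude blow-up in the sup-norm, even without a surface \cite{PS1,PS2}, so a global theory needs further structure.

\subsection{State of the art}
For systems in a domain with homogeneous boundary conditions, the classical extra structure is triangular. It was exploited through $L^p$-duality by Hollis, Martin and Pierre \cite{HMP} and by Morgan \cite{Mo}, who introduced intermediate sums. Quadratic systems were treated in all dimensions in \cite{Ka,So,CGV,FMT}, and Bouton, Desvillettes and Dietert have since found short proofs for systems from reversible chemistry \cite{BDD1,BDD2}. In one dimension, Yang, Kostianko, Sun, Tang and Zelik \cite{YKSTZ} derived a Morrey estimate from mass dissipation and used it to reach cubic intermediate sums.

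For \eqref{sys}, Sharma and Morgan \cite{SM1,SM2} developed the local theory and obtained global solutions under linear bounds on suitable sums of the nonlinearities. Particular nonlinear couplings are studied in \cite{FLT,AB}, and renormalised solutions of related interface problems in \cite{HT}.

The general result, Theorem~\ref{thm:MT} below, is due to Morgan and Tang \cite{MT}, and theirs is the only proof we know. It estimates $u$ by a family of polynomial $L^p$-energies, together with Gagliardo--Nirenberg and trace inequalities. It estimates $v$ by two duality arguments, which rest on maximal regularity in $\Omega$ and on $M$ and on the improved duality method of \cite{CDF}. The estimates are then repeated on unit time intervals to get a uniform bound. Our purpose is to replace these tools by integration by parts against explicit functions.

\subsection{Main results and Key ideas}
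Let $m=m_1+m_2$. The \emph{intermediate sum condition} asks for a lower triangular $m\times m$ matrix $A=(A_{kl})$, with non-negative entries and positive diagonal, and a constant $L_2\ge0$, such that for $k=1,\dots,m$
\begin{equation}\label{IS}\tag{IS}
\begin{aligned}
\left(A\begin{bmatrix}F\\0\end{bmatrix}\right)_k&\le L_2(1+|u|)^{p_\Omega},\\
\left(A\begin{bmatrix}G\\H\end{bmatrix}\right)_k&\le L_2(1+|u|+|v|)^{q_k},
\qquad q_k=\begin{cases}p_M,&k\le m_1,\\ \mu_M,&k>m_1.\end{cases}
\end{aligned}
\end{equation}
We normalise the rows so that $A_{kk}=1$.

\begin{theorem}[{Morgan--Tang \cite[Theorem 1.1]{MT}}]\label{thm:MT}
Assume \textup{(O), (D), (F1)--(F4)} and \eqref{IS}, with
\begin{equation}\label{pp}
1\le p_\Omega<1+\frac2n,\qquad 1\le p_M<1+\frac1n,
\end{equation}
and
\begin{equation}\label{mu}
1\le\mu_M\le1+\frac4{n+1}.
\end{equation}
Let $(u_0,v_0)\in W^{2-2/p,p}(\Omega)^{m_1}\times W^{2-2/p,p}(M)^{m_2}$, $p>n$, be non-negative and bounded, with $d_i\pa_\eta u_{0,i}=G_i(u_0,v_0)$ on $M$ for all $i$. Then \eqref{sys} has a unique global classical solution. If $L<0$ or $L=K=0$, then in addition
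\[
\sup_{t\ge0}\Big(\sum_i\|u_i(t)\|_{L^\infty(\Omega)}+\sum_j\|v_j(t)\|_{L^\infty(M)}\Big)<\infty.
\]
\end{theorem}

With no extra work, our argument covers a larger range of $\mu_M$.

\begin{theorem}\label{thm:new}
There is $\eps>0$, depending only on $n$ and on the ratio of the largest to the smallest diffusion coefficient, such that Theorem~\ref{thm:MT} holds with \eqref{mu} replaced by
\begin{equation}\label{munew}
1\le\mu_M<3\quad\text{if }n=2,\qquad\quad 1\le\mu_M\le2+\eps\quad\text{if }n\ge3.
\end{equation}
\end{theorem}

\begin{remark}
The exponent $\mu_M$ plays no role when $n=1$. The paper \cite{MT} contains two further theorems, one for nearly equal $\delta_j$ and one conditional on additional a priori bounds. We do not reprove those.
\end{remark}

The proof has three steps.
\begin{itemize}
\item \textbf{Step 1.} By (F3), the mass weighted with any common supersolution of the backward heat equations is monotone. A first choice of weight bounds the total mass.

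\item \textbf{Step 2.} For $n\ge3$ and $x_0\in M$ we write down such a weight of size
\[
\tau^{1-\eps}\big(\tau+|x-x_0|^2\big)^{-(n-1)/2},
\]
where $\tau$ is backward time. It is designed for dimension $n-1$. Since it decreases radially, passing to dimension $n$ only lowers its Laplacian, so one function serves both $M$ and $\Omega$. Consequently the averages of $v$ at scale $\sqrt\tau$ are $O(\tau^{-1+\eps})$.

\item \textbf{Step 3.} Let $N_k$ be the supremum of the $k$th component of $(u,v)$ up to time $T$, and let $N=\max_kN_k$. We test the $k$th intermediate sum with a Gaussian centred where $N_k$ is attained. The time interval is so short that the right-hand sides of \eqref{IS} can simply be bounded by powers of $N$. The result is
\begin{equation}\label{key}
N_k\le CN^\theta+C\log N\sum_{l<k}N_l
\end{equation}
with $\theta<1$, and this bounds $N$. The constant $C$ depends on $T$ only through the total mass, so global existence and uniform boundedness follow together.
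\end{itemize}

Several ingredients have precedents. Induction along the rows of $A$ goes back to \cite{HMP,Mo}. A weight with a large normal derivative is used for the mass bound in \cite[Lemma 2.1]{MT}. The idea of combining a Morrey estimate with intermediate sums appears in \cite{YKSTZ}. The gain $\eps$ in Step 2 plays the part of the H\"older estimates for time integrals of the concentrations in \cite{Ka,FMT,BDD1}, and closing an estimate with a sublinear power of the supremum is familiar from \cite{Ka,So,FMT}. The profile in Step 2 is a supersolution of Barenblatt's filtration equation, whose anomalous exponents are studied in \cite{BS,AT}. Restricting a Euclidean Gaussian to a hypersurface is the device behind Huisken's monotonicity formula \cite{Hu}.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:mass} contains Step 1. The two radial functions are constructed in Section~\ref{sec:radial}, which completes Step 2. Section~\ref{sec:proof} carries out Step 3 and proves both theorems. Section~\ref{sec:app} gives an example.

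\medskip
\noindent\textbf{Notation.} We number all components by $k=1,\dots,m$ and put
\[
(z_k,D_k,w_k,X_k,n_k)=
\begin{cases}
(u_k,\,d_k,\,a_k,\,\Omega,\,n),&k\le m_1,\\
(v_j,\,\delta_j,\,b_j,\,M,\,n-1),&k=m_1+j.
\end{cases}
\]
Integrals over $M$ use surface measure, which is counting measure if $n=1$. The total mass is $\mass(t)=\sum_kw_k\int_{X_k}z_k(t)$. We fix a smooth function $\varrho$ on $\R^n$ that is negative in $\Omega$ and equals the signed distance near $M$; thus $\varrho=0$ and $\nabla\varrho=\eta$ on $M$. Positive constants $c,C$ may change from line to line. They never depend on the points $x,x_0$ or on the times $t,\tau,\sigma$.

\section{Test functions and control of mass}\label{sec:mass}

A \emph{classical solution} on $(0,T_{\max})$ is bounded on $(0,T]$ for every $T<T_{\max}$ and satisfies \eqref{sys} pointwise. For positive times, $u$ and $\nabla u$ are continuous up to $M$, $u$ is $C^{2,1}$ in $\Omega$, and $v$ is $C^{2,1}$ on $M$. The only result on \eqref{sys} that we import is the local theory of Sharma and Morgan \cite[Theorem 3.2]{SM1}, in the form in which \cite{MT} also takes it as given.

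\begin{theorem}[Local existence]\label{thm:local}
Assume \textup{(O), (D), (F1), (F2)}. For initial data as in Theorem~\ref{thm:MT}, system \eqref{sys} has a unique classical solution on a maximal interval $(0,T_{\max})$. It is non-negative, and if $T_{\max}<\infty$ it is unbounded on $(0,T_{\max})$.
\end{theorem}

The statement in \cite{SM1} is worded for $n\ge2$ and $W^{2,p}$ data. The usual fixed point argument needs only bounded data, in any dimension, because the integral operators in Duhamel's formula have sup-norm $O(\sqrt t)$. Our estimates apply to any non-negative classical solution, and we fix one from now on. Conditions (O) and (D) are always assumed; any other hypothesis used in a statement is listed in its heading.

Our test functions $\phi(x,\tau)$ are smooth on $\overline\Omega$ and run backward from a reference time $t$. This means that \emph{in an integral containing $\phi(\cdot,\tau)$, the solution is evaluated at time $t-\tau\in(0,T_{\max})$}. For $\psi\in C(\overline{X_k})$, define
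\begin{align*}
\cL_k[\psi,\phi]&=\int_\Omega\psi\,(\pa_\tau\phi-D_k\Delta\phi)+D_k\int_M\psi\,\pa_\eta\phi,
&\cR_k[\phi]&=\int_\Omega F_k\phi+\int_MG_k\phi\\
\intertext{if $k\le m_1$, and}
\cL_k[\psi,\phi]&=\int_M\psi\,(\pa_\tau\phi-D_k\Delta_M\phi),
&\cR_k[\phi]&=\int_MH_{k-m_1}\phi
\end{align*}
if $k>m_1$. Green's formula gives, for every constant $\lambda$,
\begin{equation}\label{green}
\frac{d}{d\tau}\int_{X_k}(z_k+\lambda)\phi=\cL_k[z_k+\lambda,\phi]-\cR_k[\phi].
\end{equation}
(For $k\le m_1$, first integrate in $\tau$ and over $\Omega\cap\{\varrho<-h\}$, and let $h\downarrow0$.)

By (F3) we can fix $\kappa>0$ such that
\begin{equation}\label{kappa}
\sum_ia_iF_i\le\kappa\sum_ia_i(1+u_i),\qquad
\sum_ia_iG_i+\sum_jb_jH_j\le\kappa\sum_{k=1}^mw_k(1+z_k).
\end{equation}
Call $\phi\ge0$ \emph{admissible} on an interval of $\tau$ if there, for all $i$ and $j$,
\begin{equation}\label{adm}
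\begin{gathered}
\pa_\tau\phi-d_i\Delta\phi\ge\kappa\phi\quad\text{in }\Omega,\\
d_i\pa_\eta\phi\ge\kappa\phi\quad\text{and}\quad
\pa_\tau\phi-\delta_j\Delta_M\phi\ge\kappa\phi\quad\text{on }M.
\end{gathered}
\end{equation}

\begin{lemma}[F3]\label{lem:mono}
If $\phi$ is admissible, then $E(\tau)=\sum_kw_k\int_{X_k}(1+z_k)\phi$ is non-decreasing.
\end{lemma}

\begin{proof}
By \eqref{adm} and then \eqref{kappa},
\[
\sum_kw_k\cL_k[1+z_k,\phi]\ge\kappa\int_\Omega\sum_ia_i(1+u_i)\phi+\kappa\int_M\sum_kw_k(1+z_k)\phi\ge\sum_kw_k\cR_k[\phi].
\]
Now use \eqref{green} with $\lambda=1$.
\end{proof}

\begin{lemma}[F3]\label{lem:mass}
We have $\mass(t)\le Ce^{Ct}$ on $(0,T_{\max})$. If $L<0$ or $L=K=0$, then $\mass(t)\le C$.
\end{lemma}

\begin{proof}
The function $\phi=e^{\Lambda\varrho+\Lambda'\tau}$ is admissible if first $\Lambda$ and then $\Lambda'$ is chosen large. Hence
\[
c\,\mass(t)\le E(0)\le E(\tau)\le Ce^{\Lambda'\tau}\big(1+\mass(t-\tau)\big),
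\]
and we let $\tau\uparrow t$. If $L\le0$, then \eqref{green} with $\phi=1$ and (F3) give
\[
\mass'\le\frac{L}{\max_kw_k}\,\mass+K(|\Omega|+|M|),
\]
which proves the second claim.
\end{proof}

\section{Construction of radial test functions}\label{sec:radial}

Given $x_0\in\overline\Omega$, put
\[
\xi=|x-x_0|^2,\qquad \nu=n-1,\qquad \cB f=4\xi f_{\xi\xi}+2\nu f_\xi .
\]
Thus $\cB$ is the Laplacian of $\R^\nu$ acting on radial functions. We regard a function $f$ of $\xi$ also as a function of $x$. Then
\begin{equation}\label{bulk}
\Delta f=\cB f+2f_\xi\quad\text{in }\Omega.
\end{equation}
For $x\in M$ let $\zeta=(x-x_0)\cdot\eta(x)$, so that $\pa_\eta f=2\zeta f_\xi$. Taylor's formula for $\varrho$ at $x$ gives $\zeta=-\varrho(x_0)+O(\xi)$. Therefore
\begin{equation}\label{zeta}
\zeta\ge-C\xi\quad\text{if }x_0\in\overline\Omega,\qquad\quad|\zeta|\le C\xi\quad\text{if }x_0\in M.
\end{equation}
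For $n\ge2$ we have $\Delta_Mf=f_{\xi\xi}|\nabla_M\xi|^2+f_\xi\Delta_M\xi$, where $|\nabla_M\xi|^2=4\xi-4\zeta^2$ and $\Delta_M\xi=2\nu-2\zeta\operatorname{div}_M\eta$. So \eqref{zeta} yields
\begin{equation}\label{surf}
|\Delta_Mf-\cB f|+|\pa_\eta f|\le C\big(\xi|f_\xi|+\xi^2|f_{\xi\xi}|\big)\quad\text{on }M,\qquad\text{if }x_0\in M.
\end{equation}

The first test function works for all diffusion coefficients at once.

\begin{lemma}[F3]\label{lem:barrier}
Let $n\ge3$. There are $\eps\in(0,\frac12)$, depending only on $n$ and $\max_kD_k/\min_kD_k$, and $\tau_0\in(0,1]$ with the following property. For every $x_0\in M$ there is a function $\Phi$, admissible on $(0,\tau_0]$, such that
\begin{equation}\label{size}
c\,\tau^{1-\eps}(\xi+\tau)^{-\nu/2}\le\Phi\le C\tau^{1-\eps}(\xi+\tau)^{-\nu/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $D_+=\max_kD_k$ and $D_-=\min_kD_k$, and set
\[
f(\xi,\tau)=\int_{\alpha\tau}^{\beta\tau}(\xi+s)^{-\nu/2}\,ds,\qquad
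\beta=4\nu D_+,\qquad \alpha=\frac\beta4\Big(\frac{D_-}{3D_+}\Big)^{\nu/2}.
\]
Differentiation shows that
\[
\cB(\xi+s)^{-\nu/2}=\nu(2\xi-\nu s)(\xi+s)^{-\nu/2-2}=\pa_s\big[2\nu s(\xi+s)^{-\nu/2-1}\big].
\]
Hence, for $D\in[D_-,D_+]$,
\[
\pa_\tau f-D\cB f=h(\beta)-h(\alpha),\qquad
h(\lambda)=\frac{\lambda}{(\xi+\lambda\tau)^{\nu/2}}\Big(1-\frac{2\nu D\tau}{\xi+\lambda\tau}\Big).
\]
The choice of $\beta$ gives $h(\beta)\ge\frac\beta2(\xi+\beta\tau)^{-\nu/2}$. If $h(\alpha)>0$, then $\xi+\alpha\tau>2\nu D_-\tau$, and so $\xi+\beta\tau\le(3D_+/D_-)(\xi+\alpha\tau)$. By the choice of $\alpha$, we thus always have $h(\alpha)\le\frac\beta4(\xi+\beta\tau)^{-\nu/2}$. Since $f\le\beta\tau(\beta/\alpha)^{\nu/2}(\xi+\beta\tau)^{-\nu/2}$, we conclude that
\begin{equation}\label{gain}
\pa_\tau f-D\cB f\ge\frac\beta4(\xi+\beta\tau)^{-\nu/2}\ge\frac{2\eps}{\tau}f,
\qquad\eps:=\frac18\Big(\frac\alpha\beta\Big)^{\nu/2}.
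\end{equation}

Half of this gain will absorb the lower order terms. Differentiating under the integral gives
\[
0\le-f_\xi\le\frac{Cf}{\xi+\tau},\qquad|f_{\xi\xi}|\le\frac{Cf}{(\xi+\tau)^2}.
\]
By \eqref{bulk} and \eqref{surf}, it follows that
\[
\Delta f\le\cB f,\quad|\nabla f|\le C\tau^{-1/2}f\quad\text{in }\Omega,\qquad
|\Delta_Mf-\cB f|+|\pa_\eta f|\le Cf\quad\text{on }M.
\]
Put $\Phi=\tau^{-\eps}e^{\Lambda\varrho}f$. Then $\pa_\eta\Phi\ge(\Lambda-C)\Phi$ with $C$ independent of $\Lambda$, and we fix $\Lambda$ so that $d_i\pa_\eta\Phi\ge\kappa\Phi$ for all $i$. Recall that $\varrho=0$ on $M$. For $\tau\le1$ and $D\in[D_-,D_+]$, \eqref{gain} now shows that both $\pa_\tau\Phi-D\Delta\Phi$ in $\Omega$ and $\pa_\tau\Phi-D\Delta_M\Phi$ on $M$ are at least
\[
\big(\eps\tau^{-1}-C\tau^{-1/2}\big)\Phi .
\]
This exceeds $\kappa\Phi$ for $\tau\le\tau_0$ if $\tau_0$ is small. The bounds \eqref{size} are clear from the definition of $f$.
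\end{proof}

The second test function is adapted to a single component. For an index $k$ and a point $x_0\in\overline{X_k}$, let
\[
\Gamma_k(x,\tau)=\tau^{-n_k/2}\exp\Big(-\frac{\xi}{4D_k\tau}\Big)\quad(x\in\overline\Omega),
\qquad s_k=\begin{cases}1/2,&k\le m_1,\\1,&k>m_1.\end{cases}
\]

\begin{lemma}\label{lem:gauss}
The following estimates hold for $0<\tau\le1$.
\begin{itemize}
\item[(i)] $\int_\Omega\Gamma_k\le C$, \ $\int_M\Gamma_k\le C\tau^{s_k-1}$, \ and \ $c\le\int_{X_k}\Gamma_k\le C$.
\item[(ii)] If $\psi\ge0$, then $\cL_k[\psi,\Gamma_k]\le C\tau^{-1/2}\|\psi\|_\infty$.
\item[(iii)] If $l<k$, then $\int_{X_l}\Gamma_k\le C$ and $|\cL_l[\psi,\Gamma_k]|\le C\tau^{-1}\|\psi\|_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\widetilde\Gamma=(1+\xi/\tau)^2\Gamma_k$. A ball of radius $\rho$ meets $\Omega$ in volume at most $C\rho^n$ and meets $M$ in area at most $C\rho^{n-1}$. Summing over dyadic annuli around $x_0$ gives
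\begin{equation}\label{moments}
\int_\Omega\widetilde\Gamma\le C\tau^{(n-n_k)/2}\le C,\qquad
\int_M\widetilde\Gamma\le C\tau^{(n-1-n_k)/2}=C\tau^{s_k-1}.
\end{equation}
The lower bound holds because $X_k\cap\{\xi\le\tau\}$ has measure at least $c\tau^{n_k/2}$.

(ii) If $k\le m_1$, then $\pa_\tau\Gamma_k=D_k\Delta\Gamma_k$, and $D_k\pa_\eta\Gamma_k=-\frac{\zeta}{2\tau}\Gamma_k\le C\widetilde\Gamma$ by \eqref{zeta}. If $k>m_1$, then $\pa_\tau\Gamma_k=D_k\cB\Gamma_k$, so \eqref{surf} gives
\begin{equation}\label{parametrix}
|\pa_\tau\Gamma_k-D_k\Delta_M\Gamma_k|\le C\widetilde\Gamma\quad\text{on }M.
\end{equation}
In both cases $\cL_k[\psi,\Gamma_k]\le C\|\psi\|_\infty\int_M\widetilde\Gamma$, and we use \eqref{moments}.

(iii) We have $|\pa_\tau\Gamma_k|+|\Delta\Gamma_k|\le C\tau^{-1}\widetilde\Gamma$ and $|\nabla\Gamma_k|\le C\tau^{-1/2}\widetilde\Gamma$. With \eqref{moments}, this settles the case $l\le m_1$. If $l>m_1$, then also $k>m_1$. Hence $\int_M\widetilde\Gamma\le C$, and $|\Delta_M\Gamma_k|\le C\tau^{-1}\widetilde\Gamma$ by \eqref{parametrix}.
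\end{proof}

Comparing the two test functions, we can bound the Gaussian averages of the solution. With $\eps$ from Lemma~\ref{lem:barrier}, define
\begin{equation}\label{gamma}
\gamma_k=\begin{cases}
n/2,&k\le m_1,\\
1/2,&k>m_1,\ n=2,\\
1-\eps,&k>m_1,\ n\ge3.
\end{cases}
\end{equation}
In every case $\frac12\le\gamma_k\le\frac n2$.

\begin{proposition}[F3]\label{prop:morrey}
Let $0<t_0<T^*\le T_{\max}$, and suppose that $\mass$ is bounded on $(0,T^*)$. Then, for all $k$,
\[
\int_{X_k}z_k(x,t)\,\Gamma_k(x,\sigma)\le C\sigma^{-\gamma_k}
\qquad\text{for }x_0\in\overline{X_k},\quad t_0\le t<T^*,\quad 0<\sigma\le1.
\]
\end{proposition}

\begin{proof}
Since $\Gamma_k\le\sigma^{-n_k/2}$, the mass bound settles the first two cases of \eqref{gamma}. It also settles the third when $\sigma\ge\tau_1:=\min\{\tau_0,t_0\}$. In the remaining case, \eqref{size} gives
\[
\Gamma_k(x,\sigma)\le C(\xi+\sigma)^{-\nu/2}\le C\sigma^{\eps-1}\Phi(x,\sigma).
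\]
Apply Lemma~\ref{lem:mono} to $\Phi$ on $[\sigma,\tau_1]$ with reference time $t+\sigma$; this involves the solution only at times in $(0,t]$. We obtain
\[
w_k\int_Mz_k(x,t)\,\Phi(x,\sigma)\le E(\sigma)\le E(\tau_1)\le C\big(1+\mass(t+\sigma-\tau_1)\big)\le C.\qedhere
\]
\end{proof}

\section{Proof of main results}\label{sec:proof}

\subsection{From bounded mass to bounded solutions}

\begin{proposition}[F3, F4, IS]\label{prop:sup}
Assume \eqref{pp} and \eqref{munew}. Let $0<T^*\le T_{\max}$, where $T^*=\infty$ is allowed. If $\mass$ is bounded on $(0,T^*)$, then $u$ and $v$ are bounded there in the sup-norm.
\end{proposition}

\begin{proof}
By \eqref{pp}, \eqref{munew} and \eqref{gamma}, we have $p_\Omega<1+1/\gamma_k$ and $q_k<1+s_k/\gamma_k$ for every $k$. We can therefore fix $\theta\in(0,1)$ so close to $1$ that
\begin{equation}\label{theta}
\max\Big\{1-\frac{\theta}{2\gamma_k},\ \ p_\Omega-\frac{\theta}{\gamma_k},\ \ q_k-\frac{s_k\theta}{\gamma_k}\Big\}\le\theta\qquad\text{for all }k.
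\end{equation}
Fix also $t_0\in(0,1]$ with $2t_0<T^*$. For $T\in(2t_0,T^*)$ put
\[
N_k=\sup_{\overline{X_k}\times(0,T]}z_k,\qquad N=\max_kN_k.
\]
All constants below are independent of $T$, and our task is to show that $N\le C$. We may assume that $N\ge e$ and that $N^{-\theta/\gamma_k}\le t_0$ for all $k$.

Fix $k$. We claim that \eqref{key} holds. If $N_k$ equals the supremum of $z_k$ over the times $(0,2t_0]$, then $N_k\le C$ and there is nothing to prove. Otherwise $N_k=z_k(x_0,t)$ for some $x_0\in\overline{X_k}$ and $t\in[2t_0,T]$. With this centre and this reference time, write $\cR_l=\cR_l[\Gamma_k]$ and
\[
J(\tau)=\int_{X_k}\big(N_k-z_k(x,t-\tau)\big)\,\Gamma_k(x,\tau),\qquad0<\tau\le t_0 .
\]
As $\tau\downarrow0$, the function $\Gamma_k$ has bounded integral over $X_k$ and concentrates at $x_0$. So $J(0+)=0$ by continuity of $z_k$. Since $0\le N_k-z_k\le N$, identity \eqref{green} with $\lambda=-N_k$ and Lemma~\ref{lem:gauss}(ii) give
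\begin{equation}\label{J}
J'=\cL_k[N_k-z_k,\Gamma_k]+\cR_k\le CN\tau^{-1/2}+\cR_k .
\end{equation}
We integrate this over $(0,\sigma_1)$ and then over $(\sigma_1,\sigma_2)$, where
\[
\sigma_1=N^{-2r},\qquad\sigma_2=N^{-\theta/\gamma_k}.
\]
Note that $\sigma_1\le N^{-2}\le\sigma_2\le t_0$.

\smallskip
\emph{On $(0,\sigma_1)$ we use polynomial growth.} By (F4) and Lemma~\ref{lem:gauss}(i), $\cR_k\le CN^r\tau^{-1/2}$. Hence
\begin{equation}\label{J1}
J(\sigma_1)\le CN^r\sigma_1^{1/2}=C.
\end{equation}

\emph{On $(\sigma_1,\sigma_2)$ we use the $k$th intermediate sum.} By \eqref{IS} and Lemma~\ref{lem:gauss}(i),
\begin{equation}\label{row}
\cR_k+\sum_{l<k}A_{kl}\cR_l\le CN^{p_\Omega}\int_\Omega\Gamma_k+CN^{q_k}\int_M\Gamma_k\le CN^{p_\Omega}+CN^{q_k}\tau^{s_k-1}.
\end{equation}
For $l<k$, the equation of $z_l$ in the form \eqref{green}, together with Lemma~\ref{lem:gauss}(iii), gives
\begin{equation}\label{earlier}
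\begin{aligned}
\Big|\int_{\sigma_1}^{\sigma_2}\cR_l\,d\tau\Big|
&=\Big|\int_{\sigma_1}^{\sigma_2}\cL_l[z_l,\Gamma_k]\,d\tau-\Big[\int_{X_l}z_l\Gamma_k\Big]_{\tau=\sigma_1}^{\tau=\sigma_2}\Big|\\
&\le CN_l\Big(1+\log\frac{\sigma_2}{\sigma_1}\Big)\le CN_l\log N.
\end{aligned}
\end{equation}
Combining \eqref{J}--\eqref{earlier} and then using \eqref{theta}, we find
\begin{align*}
J(\sigma_2)&\le C\big(1+N\sigma_2^{1/2}+N^{p_\Omega}\sigma_2+N^{q_k}\sigma_2^{s_k}\big)+C\log N\sum_{l<k}N_l\\
&\le CN^\theta+C\log N\sum_{l<k}N_l .
\end{align*}
On the other hand $t-\sigma_2\ge t_0$, so Lemma~\ref{lem:gauss}(i) and Proposition~\ref{prop:morrey} give
\[
J(\sigma_2)\ge cN_k-C\sigma_2^{-\gamma_k}=cN_k-CN^\theta .
\]
This proves \eqref{key}.

By induction on $k$, \eqref{key} implies $N_k\le CN^\theta(\log N)^{k-1}$. Thus $N\le CN^\theta(\log N)^{m-1}$, and since $\theta<1$ we conclude that $N\le C$.
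\end{proof}

\subsection{Global existence and uniform-in-time bounds}

\begin{proof}[Proof of Theorem~\ref{thm:new}]
Take the unique maximal solution from Theorem~\ref{thm:local}. If $T_{\max}$ were finite, then $\mass$ would be bounded on $(0,T_{\max})$ by Lemma~\ref{lem:mass}. The solution would then be bounded by Proposition~\ref{prop:sup}, contradicting Theorem~\ref{thm:local}. So $T_{\max}=\infty$. If $L<0$ or $L=K=0$, then $\mass$ is bounded on $(0,\infty)$ by Lemma~\ref{lem:mass}, and Proposition~\ref{prop:sup} applies with $T^*=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MT}]
The number $1+4/(n+1)$ equals $7/3$ for $n=2$ and is at most $2$ for $n\ge3$. Hence \eqref{mu} implies \eqref{munew}, which imposes nothing when $n=1$.
\end{proof}

\section{An application}\label{sec:app}

Suppose that a ligand binds to a membrane receptor, $U+V_1\rightleftharpoons V_2$, and that the complex takes part in a surface reaction $V_2+V_3\rightleftharpoons V_4+V_5$. Mass action kinetics with unit rates gives \eqref{sys} with $m_1=1$, $m_2=5$, $F=0$ and
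\[
G=H_1=-P,\qquad H_2=P-Q,\qquad H_3=-Q,\qquad H_4=H_5=Q,
\]
where $P=uv_1-v_2$ and $Q=v_2v_3-v_4v_5$. These functions are quasi-positive polynomials, and
\[
G+H_1+2(H_2+H_3+H_4+H_5)=0,
\]
so (F3) holds with $L=K=0$. Since $G\le v_2$, condition \eqref{IS} holds with the identity matrix, $p_\Omega=p_M=1$ and $\mu_M=2$. This value satisfies \eqref{mu} only for $n\le3$. Theorem~\ref{thm:new} shows that the solution is global and uniformly bounded for every $n\ge2$ and all positive diffusion coefficients.

\end{document}
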